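\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\FIN}{\mathrm{FIN}}
\newcommand{\FU}{\mathrm{FU}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\supp}{supp}

\title[Commutativity by diagonal intersection]{Commutativity of cofinal types by diagonal intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

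\begin{abstract}
We give a short proof of Benhamou's theorem that the Fubini product is commutative, up to Tukey equivalence, on a class of ultrafilters which is closed under Fubini sums and contains the Tukey-top ultrafilters, the $p$-points, the stable ordered-union ultrafilters and many generic ultrafilters for $P(\omega)/I$. Closure under sums comes from a single diagonal intersection, which shows that $W^\omega\equiv_T W\times U^\omega$ whenever $W=\sum_UV_n$. As a result, only the index ultrafilter of a sum has to belong to the class, and the summands may be arbitrary.
\end{abstract}

\maketitle

\section{Introduction}
The Tukey order \cite{Tukey} compares directed sets by their cofinal structure. For directed sets $P$ and $Q$, one writes $P\leq_TQ$ when some map $f:Q\to P$ is \emph{cofinal}, that is, sends cofinal subsets of $Q$ to cofinal subsets of $P$. One writes $P\equiv_TQ$ when such maps exist in both directions. The \emph{cofinal type} of an ultrafilter $U$ is the $\equiv_T$-class of $(U,\supseteq)$.

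The Fubini product $U\cdot V$ treats its two factors differently. Benhamou and Dobrinen \cite{BD} asked whether nevertheless $U\cdot V\equiv_TV\cdot U$ for all ultrafilters over $\omega$. Positive answers were first obtained in the following cases:
\begin{itemize}
\item for rapid $p$-points, by Dobrinen and Todorcevic \cite{DT};
\item for all $p$-points, by Milovich \cite{Mil};
\item for ultrafilters Tukey equivalent to their Fubini squares, by Benhamou and Dobrinen \cite{BD}. They showed that these include the stable ordered-union ultrafilters and the generic ultrafilters for $P(\omega^\alpha)/\fin^{\otimes\alpha}$. More examples appear in \cite{BDO}.
\end{itemize}
The main theorem of \cite{Ben} brings these cases together. Following that paper, call a class of ultrafilters \emph{commutative} if $U\cdot V\equiv_TV\cdot U$ for any two of its members, and call an ideal $I$ \emph{simple} if $I\leq_TJ$ for every proper ideal $J\supseteq I$.

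\begin{theoremA}[Benhamou]
There is a commutative class $\cC$ which is closed under Fubini sums and contains:
\begin{enumerate}
\item all Tukey-top ultrafilters, $p$-points and stable ordered-union ultrafilters;
\item all generic ultrafilters for a $\sigma$-closed quotient $P(\omega)/I$, where $I$ is simple\footnote{As in the proof in \cite{Ben}, simplicity is applied to the dual ideal of the generic ultrafilter. Thus Tukey reductions, including those in the hypotheses on $I$, are understood in the universe which contains that ultrafilter.} and $I^\omega\equiv_TI$;
\item all generic ultrafilters for $P(\omega^\alpha)/\fin^{\otimes\alpha}$, where $1\leq\alpha<\omega_1$.
\end{enumerate}
\end{theoremA}

We give a short proof of Theorem A, with the same class as in \cite{Ben}: the ultrafilters $U$ such that $U^\omega\leq_TU\times\omega^\omega$. The substantial part of the theorem is closure under sums. In \cite{Ben} this is obtained by characterizing the complete orders below $\sum_UV_n$ through coherent systems of cofinal maps on the products $U\times\prod_{n\in X}V_n$, for $X\in U$. Such a system is then assembled from reductions for $U$ and for every $V_n$, with the necessary parameters in $\omega^\omega$ coded into the fibers. We replace all of this by the following formula, whose proof is one diagonal intersection.

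\begin{theoremB}
If $W=\sum_UV_n$, then $W^\omega\equiv_TW\times U^\omega$.
\end{theoremB}

No reductions for the $V_n$ are involved, so we get more than closure: $\sum_UV_n\in\cC$ whenever $U\in\cC$, whatever the $V_n$ are. We also do without the theory of deterministic ideals, by which \cite{Ben} derives (3) from (2). The usual proof that the forcing is $\sigma$-closed already gives (3), with no induction on $\alpha$, and for every ideal of the form $\sum_\fin J_n$.

The remaining ingredients are known. They are Milovich's formula for $U\cdot V$, the pseudo-intersection bound of \cite{BD}, and the verifications of (1) and (2), which come from \cite{DT,Mil,BD,Ben}. We include their proofs, so that only elementary facts about the Tukey order and forcing are assumed. Theorem B also has antecedents. For a constant sequence $V_n$ it follows from Milovich's formula. The diagonalization is a combinatorial form of the classical fact that the ultrapower of $\omega$ by $\sum_UV_n$ end-extends the ultrapower by $U$ (see \cite{Blass77}), and diagonal intersections along a function were used for Fubini powers over measurable cardinals in \cite{BDmeas}.

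The paper has three further sections:
\begin{itemize}
\item In \S\ref{sec:sums} we collect the basic facts and prove Theorem B.
\item In \S\ref{sec:class} we prove Theorem A.
\item In \S\ref{sec:questions} we note two by-products and the remaining question.
\end{itemize}

\subsection*{Notations}
Ultrafilters are non-principal and live on countable sets, which we identify with $\omega$ when convenient. Filters are ordered by $\supseteq$, ideals by $\subseteq$, and both are proper. Cartesian products, including $P^\omega$ and $\omega^\omega$, are ordered coordinatewise. A star denotes the dual filter or ideal. We put $\fin=[\omega]^{<\omega}$ and $\FIN=\fin\setminus\{\emptyset\}$. For an infinite $X\subseteq\omega$, its elements in increasing order are $X(0),X(1),\dots$. For a set of pairs $A$, its $n^{\text{th}}$ fiber is $(A)_n=\{y\mid\la n,y\ra\in A\}$.

\section{On the countable power of a Fubini sum}\label{sec:sums}
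\subsection{Definitions and standard facts}

\begin{definition}
Let $U$ be an ultrafilter over $\omega$ and let $V_n$ be an ultrafilter over $Y_n$ for each $n<\omega$. For $A\subseteq\bigcup_n\{n\}\times Y_n$, put
$$\supp(A)=\{n<\omega\mid(A)_n\in V_n\}.$$
The \emph{Fubini sum} $\sum_UV_n$ is the ultrafilter $\{A\mid\supp(A)\in U\}$. When all the $V_n$ equal $V$, it is the \emph{Fubini product} $U\cdot V$.
\end{definition}

We use three classical facts freely (see \cite{Tukey,DT}). A monotone map with cofinal range is cofinal. The product $P\times Q$ is a least upper bound of $P$ and $Q$ in the Tukey order. Every directed set of size at most $\mathfrak c$ is Tukey below $[\mathfrak c]^{<\omega}$. An ultrafilter equivalent to $[\mathfrak c]^{<\omega}$ is called \emph{Tukey-top}.

\begin{fact}\label{fact:basic}
For all ultrafilters $U,V_n$ over $\omega$,
$$(\fin^*)^\omega\leq_T\omega^\omega\leq_TU^\omega\qquad\text{and}\qquad U\leq_T\textstyle\sum_UV_n.$$
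\end{fact}
\begin{proof}
The maps $h\mapsto\la\omega\setminus h(k)\ra_k$, $\la A_k\ra_k\mapsto\la\min A_k\ra_k$ and $A\mapsto\supp(A)$ are monotone and have cofinal range.
\end{proof}

\begin{theorem}[Milovich {\cite[Lemma 5.1]{Mil}}]\label{thm:milovich}
For all ultrafilters $U,V$ over $\omega$, $U\cdot V\equiv_TU\times V^\omega$. In particular, $U\cdot U\equiv_TU^\omega$.
\end{theorem}
\begin{proof}
Define $g:U\times V^\omega\to U\cdot V$ and $f:U\cdot V\to U\times V^\omega$ by
\begin{align*}
g(X,\la B_k\ra_k)&=\bigcup_{n\in X}\{n\}\times(B_0\cap\dots\cap B_n),\\
f(A)&=\big(\supp(A),\la(A)_{\supp(A)(k)}\ra_k\big).
\end{align*}
The map $g$ is monotone and has cofinal range. Since $\supp(A)(k)\geq k$, we have $f(A)\geq p$ whenever $A\subseteq g(p)$. For each $p$, every cofinal subset of $U\cdot V$ contains such an $A$. So $f$ is cofinal too.
\end{proof}

\subsection{Pseudo-intersections along a map}
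The next definition and lemma are the $I$-pseudo-intersection property of \cite{BD} and the bound proved there, written for an ideal pulled back along a map.

\begin{definition}
Let $U$ be an ultrafilter over $S$, let $\pi:S\to T$, and let $F$ be a filter over $T$. We say that $U$ has the \emph{$(\pi,F)$-p.i.p.} if $\pi^{-1}[X]\in U$ for all $X\in F$, and for every $\la A_k\ra_k\in U^\omega$ there are $A\in U$ and $\la X_k\ra_k\in F^\omega$ such that
$$A\cap\pi^{-1}[X_k]\subseteq A_k\quad\text{for all }k<\omega.$$
\end{definition}

\begin{lemma}\label{lem:pip}
If $U$ has the $(\pi,F)$-p.i.p., then $U^\omega\leq_TU\times F^\omega$.
\end{lemma}
\begin{proof}
The map $(A,\la X_k\ra_k)\mapsto\la A\cap\pi^{-1}[X_k]\ra_k$ from $U\times F^\omega$ to $U^\omega$ is monotone, and the hypothesis says that its range is cofinal.
\end{proof}

The main point is that every sum has this property over its index ultrafilter.

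\begin{theorem}\label{thm:sum}
Let $W=\sum_UV_n$ and let $\pi$ be the projection to the first coordinate. Then $W$ has the $(\pi,U)$-p.i.p., and $W^\omega\equiv_TW\times U^\omega$.
\end{theorem}
\begin{proof}
Clearly $\pi^{-1}[X]\in W$ for $X\in U$. Given $\la A_k\ra_k\in W^\omega$, let
$$X_k=\{n\geq k\mid(A_k)_n\in V_n\}\in U,$$
and define $A$ by its fibers:
$$(A)_n=\{y\in Y_n\mid y\in(A_k)_n\text{ for every $k$ such that }n\in X_k\}.$$
Then $A\cap\pi^{-1}[X_k]\subseteq A_k$ for all $k$. If $n\in X_k$, then $k\leq n$ and $(A_k)_n\in V_n$. So each $(A)_n$ is a finite intersection of members of $V_n$, and $A\in W$.

Lemma \ref{lem:pip} now gives $W^\omega\leq_TW\times U^\omega$. For the converse, the map $\la A_k\ra_k\mapsto(A_0,\la\supp(A_{k+1})\ra_k)$ from $W^\omega$ to $W\times U^\omega$ is monotone and onto.
\end{proof}

\section{The commutative class}\label{sec:class}

\begin{definition}
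Let $\cC$ be the class of ultrafilters $U$ with $U^\omega\leq_TU\times\omega^\omega$.
\end{definition}

By Fact \ref{fact:basic}, the reverse inequality always holds. So by Theorem \ref{thm:milovich}, $\cC$ is the class $\mathcal E_{\omega^\omega}=\{U\mid U\cdot U\equiv_TU\times\omega^\omega\}$ of \cite{Ben}. Lemma \ref{lem:pip} and Fact \ref{fact:basic} give a test for membership:
\begin{equation}\label{eq:test}
\text{if $U$ has the $(\pi,\fin^*)$-p.i.p.\ for some $\pi$, then $U\in\cC$.}\tag{$*$}
\end{equation}
The three propositions of this section together prove Theorem A.

\begin{proposition}\label{prop:class}
The class $\cC$ is commutative. If $U\in\cC$ and the $V_n$ are arbitrary ultrafilters, then $\sum_UV_n\in\cC$.
\end{proposition}
\begin{proof}
For $U,V\in\cC$, Theorem \ref{thm:milovich} gives
$$U\cdot V\equiv_TU\times V^\omega\equiv_TU\times V\times\omega^\omega\equiv_TV\times U^\omega\equiv_TV\cdot U.$$
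For $U\in\cC$ and $W=\sum_UV_n$, Theorem \ref{thm:sum} and $U\leq_TW$ give
\[W^\omega\leq_TW\times U^\omega\leq_TW\times U\times\omega^\omega\equiv_TW\times\omega^\omega.\qedhere\]
\end{proof}

An ultrafilter $U$ over $\omega$ is a \emph{$p$-point} if for every $\la A_k\ra_k\in U^\omega$ there is $A\in U$ with each $A\setminus A_k$ finite. A \emph{block sequence} is a sequence $x=\la x_i\ra_{i<\omega}$ in $\FIN$ with $\max x_i<\min x_{i+1}$, and $\FU(x)$ is the set of nonempty finite unions of its terms. An ultrafilter $U$ over $\FIN$ is \emph{ordered-union} if it has a base of sets of the form $\FU(x)$. It is moreover \emph{stable} if, whenever $\FU(x^k)\in U$ for all $k<\omega$, there is $\FU(x)\in U$ such that each $\FU(x^k)$ contains all but finitely many $x_i$ (see \cite{Blass87}).

\begin{proposition}
All Tukey-top ultrafilters, $p$-points and stable ordered-union ultrafilters belong to $\cC$.
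\end{proposition}
\begin{proof}
If $U$ is Tukey-top, then $U^\omega\leq_TU$ because $|U^\omega|=\mathfrak c$. A $p$-point has the $(\mathrm{id},\fin^*)$-p.i.p.\ by definition, so \eqref{eq:test} applies.

If $U$ is stable ordered-union, we apply \eqref{eq:test} with $\pi=\min$. Each set $\{s\in\FIN\mid\min s\geq n\}$ is in $U$, since its complement includes no $\FU(x)$. Given $\la A_k\ra_k\in U^\omega$, choose $\FU(x^k)\subseteq A_k$ in $U$. By stability there are $A=\FU(x)\in U$ and numbers $i_k$ such that $x_i\in\FU(x^k)$ for all $i\geq i_k$. Any $s\in A$ with $\min s\geq\min x_{i_k}$ is a union of such blocks $x_i$, and therefore $s\in\FU(x^k)\subseteq A_k$.
\end{proof}

We turn to generic ultrafilters. Let $I$ be an ideal over a countable set $S$, containing the finite sets. The conditions of $P(S)/I$ are the \emph{positive} sets, those not in $I$, ordered by inclusion modulo $I$. Suppose that this forcing adds no reals, as is the case when it is $\sigma$-closed. Then a generic filter $G$ is an ultrafilter extending $I^*$. Moreover, every $\la A_k\ra_k\in G^\omega$ lies in the ground model, so some $C\in G$ forces that all the $A_k$ are in the generic filter. It follows that
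\begin{equation}\label{eq:generic}
C\setminus A_k\in I\quad\text{for all }k<\omega,\tag{$**$}
\end{equation}
since otherwise $C\setminus A_k$ would be a stronger condition forcing $A_k$ out of the generic filter.

For ideals $J_n$ over nonempty countable sets $Y_n$, the ideal $\sum_\fin J_n$ consists of the sets $A\subseteq\bigcup_n\{n\}\times Y_n$ such that $(A)_n\in J_n$ for all but finitely many $n$. Every $\fin^{\otimes\alpha}$ with $1\leq\alpha<\omega_1$ has this form. For $\fin^{\otimes1}=\fin$, take the $Y_n$ to be singletons. The others are defined by $\fin^{\otimes(\alpha+1)}=\sum_\fin\fin^{\otimes\alpha}$ and, at limits, by $\fin^{\otimes\alpha}=\sum_\fin\fin^{\otimes\alpha_n}$ with $\la\alpha_n\ra_n$ increasing and cofinal in $\alpha$.

\begin{proposition}
A generic ultrafilter $G$ for $P(S)/I$ belongs to $\cC$ in each of the following cases:
\begin{enumerate}
\item the forcing adds no reals, $I$ is simple and $I^\omega\equiv_TI$;
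\item $I=\sum_\fin J_n$ for arbitrary ideals $J_n$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (1), \eqref{eq:generic} says that $G$ has the $(\mathrm{id},I^*)$-p.i.p. Since $I\subseteq G^*$ and $I$ is simple, $I\leq_TG$. Hence by Lemma \ref{lem:pip},
$$G^\omega\leq_TG\times I^\omega\equiv_TG\times I\equiv_TG.$$

For (2), let $\pi$ be the projection to the first coordinate, so that $\pi^{-1}[X]\in I^*$ for all $X\in\fin^*$. Given positive sets $B_0\supseteq B_1\supseteq\cdots$, choose $n_0<n_1<\cdots$ with $(B_k)_{n_k}\notin J_{n_k}$, and let
$$A=\bigcup_{k<\omega}\{n_k\}\times(B_k)_{n_k}.$$
Then $A$ is a positive subset of $B_0$, and $A\cap\pi^{-1}[\omega\setminus n_k]\subseteq B_k$ for all $k$. In particular, the forcing is $\sigma$-closed.

Now let $\la A_k\ra_k\in G^\omega$, and take $C\in G$ as in \eqref{eq:generic}. For any positive $B\subseteq C$, the sets $B_k=B\cap A_0\cap\dots\cap A_k$ are positive. Applying the construction to them shows that the ground model set
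$$\{A\notin I\mid\forall k\,\exists n\ \ A\cap\pi^{-1}[\omega\setminus n]\subseteq A_k\}$$
is dense below $C$, so it meets $G$. Thus $G$ has the $(\pi,\fin^*)$-p.i.p., and $G\in\cC$ by \eqref{eq:test}.
\end{proof}

\section{Consequences and a question}\label{sec:questions}
For a directed set $D$, let $\mathcal E_D=\{U\mid U\cdot U\equiv_TU\times D\}$. It is stated in \cite{Ben}, with an indication of the proof, that $\mathcal E_D$ is closed under Fubini sums when $D^\omega\equiv_TD$. It is also shown there that sums of members of $\cC$ are Tukey equivalent to their Fubini squares. Neither conclusion needs a hypothesis on the summands, and the first needs none on $D$.

\begin{corollary}
Let $W=\sum_UV_n$, where the $V_n$ are arbitrary ultrafilters over $\omega$.
\begin{enumerate}
\item For every directed set $D$, if $U\in\mathcal E_D$ then $W\in\mathcal E_D$.
\item If $U\in\cC$, then $W\cdot W\equiv_TW$.
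\end{enumerate}
\end{corollary}
\begin{proof}
For (1), Theorems \ref{thm:milovich} and \ref{thm:sum} give
$$W\cdot W\equiv_TW\times U^\omega\equiv_TW\times U\times D\equiv_TW\times D.$$
For (2), take $D=\omega^\omega$. It remains to see that $\omega^\omega\leq_TW$. Send $A\in W$ to the function $k\mapsto\min\,(A)_{\supp(A)(k)}$. This function dominates a given $h\in\omega^\omega$ whenever $A$ is a subset of $\{\la n,m\ra\mid m\geq\max_{k\leq n}h(k)\}\in W$, so the map is cofinal.
\end{proof}

Our argument does not settle the following question from \cite{Ben}.

\begin{question}
Does ZFC prove that every ultrafilter over $\omega$ belongs to $\cC$?
\end{question}

By Proposition \ref{prop:class}, a Fubini sum can be a counterexample only if its index ultrafilter already is one.

\begin{thebibliography}{9}

\bibitem{Ben}
T.~Benhamou, \emph{Commutativity of cofinal types}, arXiv:2312.15261.

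\bibitem{BDmeas}
T.~Benhamou and N.~Dobrinen, \emph{Cofinal types of ultrafilters over measurable cardinals}, J. Symb. Log. (2024), arXiv:2304.07214.

\bibitem{BD}
T.~Benhamou and N.~Dobrinen, \emph{On the Tukey types of Fubini products}, Proc. Amer. Math. Soc. Ser. B \textbf{12} (2025), 103--117, arXiv:2311.15492.

\bibitem{BDO}
T.~Benhamou, N.~Dobrinen and T.~\"Ozalp, \emph{Tukey-idempotency and strong p-points}, arXiv:2511.01050.

\bibitem{Blass77}
A.~Blass, \emph{End extensions, conservative extensions, and the Rudin--Frol\'{\i}k ordering}, Trans. Amer. Math. Soc. \textbf{225} (1977), 325--340.

\bibitem{Blass87}
A.~Blass, \emph{Ultrafilters related to Hindman's finite-unions theorem and its extensions}, Logic and Combinatorics, Contemp. Math., vol.~65, Amer. Math. Soc., 1987, pp.~89--124.

\bibitem{DT}
N.~Dobrinen and S.~Todorcevic, \emph{Tukey types of ultrafilters}, Illinois J. Math. \textbf{55} (2011), 907--951.

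\bibitem{Mil}
D.~Milovich, \emph{Forbidden rectangles in compacta}, Topology Appl. \textbf{159} (2012), 3180--3189, arXiv:1208.3635.

\bibitem{Tukey}
J.~W.~Tukey, \emph{Convergence and uniformity in topology}, Princeton University Press, 1940.

\end{thebibliography}
\end{document}
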